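\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Dw}{\mathcal D_\omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\title[Dirichlet spaces with superharmonic weights]
{Carleson embeddings and weighted composition--differentiation operators
on Dirichlet spaces with superharmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the Carleson measures and multipliers of every
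superharmonically weighted Dirichlet space, including all of Richter's
spaces $D(\nu)$, by an explicit test on dyadic arcs with absolute
constants. The same dyadic energy, localized to subtrees, controls the
whole sequence of singular values of the embedding from both sides.
This decides boundedness, compactness and Schatten membership for weighted
composition--differentiation operators of every order on these spaces,
including order zero.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and function spaces}\label{ss:notation}

Throughout, $\D$ is the unit disk and $\T$ is its boundary. Area $dA$ and
arc length $dm$ both have total mass one. We write
$\sigma_a(z)=(a-z)/(1-\bar az)$ and $\Delta(a,r)=\{|\sigma_a|<r\}$.
For analytic $\phi:\D\to\mathbb C$ and $\varphi:\D\to\D$, the weighted
composition--differentiation operator of order $n\ge0$ is
\[
 D^n_{\phi,\varphi}f=\phi\cdot(f^{(n)}\circ\varphi).
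\]

\emph{Weighted Dirichlet spaces.}
A weight is an integrable function $\omega$ on $\D$ with a positive lower
bound on each compact subset. Put $\omega(X)=\int_X\omega\,dA$. The
Hilbert space $\Dw$ consists of the analytic functions with
\[
 \|f\|_\omega^2=|f(0)|^2+\int_\D|f'|^2\omega\,dA<\infty ,
\]
and $K_\omega$ is its reproducing kernel. The letter $\mu$ always denotes
a finite positive Borel measure on $\D$, and $I_\mu:\Dw\to L^2(\mu)$ is
the embedding. We call $\mu$ a Carleson measure if $I_\mu$ is bounded.

By the Riesz decomposition, the superharmonic weights with $\omega(\D)=1$
are the functions
\begin{equation}\label{eq:Riesz}
 \omega(z)=\int_\D\log\frac1{|\sigma_\xi(z)|^2}\,\frac{d\nu(\xi)}{1-|\xi|^2}
          +\int_\T\frac{1-|z|^2}{|\xi-z|^2}\,d\nu(\xi),
\end{equation}
where $\nu$ is a probability measure on $\overline\D$. The point mass at
$0$ gives $H^2$, and $\nu=m$ gives the classical Dirichlet space.
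Measures on $\T$ give the spaces $D(\nu)$.

\emph{Dyadic arcs.}
Let $\cT$ be the tree of half-open dyadic arcs, with root $\T$. An arc $I$
has length $|I|=m(I)$, midpoint $\zeta_I$, children $I_\pm$ and parent
$\widehat I$. Put $z_I=(1-|I|)\zeta_I$ and
\[
 S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad
 Q_I=S(I)\setminus(S(I_-)\cup S(I_+)).
\]
The sets $Q_I$ partition $\D$. Let $S^*(I)$ be the union of $S(I)$ and the
squares over the adjacent arcs of the same length. Inclusion of arcs
allows equality. We abbreviate
\[
 \rho_I(z)=|I|+|z-\zeta_I|,\qquad \rho_{IJ}=|I|+|J|+|\zeta_I-\zeta_J| .
\]
On $Q_J$, the function $\rho_I$ is comparable to $\rho_{IJ}$.

\emph{Admissible weights.}
Let $\omega_I$ be the mean of $\omega$ over $Q_I$. A weight with
$\omega(\D)=1$ is \emph{admissible}, with constant $A>1$, if
\begin{itemize}
\item[(W1)] $\omega\ge\omega_I/A$ on $Q_J$ whenever $\overline{Q_J}$ meets
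 $\overline{Q_I}$;
\item[(W2)] $\omega(S(I))\le A\,\omega(Q_I)$ for every $I$;
\item[(W3)] there are numbers $t_I$ with $A^{-1}\le t_I\omega_I/|I|\le A$
 and $t_J\le t_I$ for $J\subset I$.
\end{itemize}
Every weight \eqref{eq:Riesz} is admissible with an absolute constant
(Lemma~\ref{lem:super}). The normalized standard weights $(1-|z|^2)^\beta$,
$-1<\beta\le1$, are also admissible. \emph{From now on $\omega$ is
admissible.} We fix the numbers $t_I$, set $t_{\widehat\T}=2t_\T$, and define
\[
 v_I=\frac{t_I}{|I|},\qquad w_I=\frac{t_{\widehat I}-t_I}{|I|}\ge0 .
\]
Thus $v_I$ is comparable to $1/\omega_I$, while $w_I$ may be far smaller.

\emph{Blocks and their energy.}
A \emph{block} is a set $\cR\subset\cT$ which has a largest arc, called
its top, and contains every arc between one of its members and the top.
For $J\in\cR$, the set $\cR_J=\{L\in\cR:L\subset J\}$ is again a block.
Put $\Omega_\cR=\bigcup_{J\in\cR}Q_J$. When $\cR$ is fixed, we write
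\[
 \mu_J=\mu(\Omega_\cR\cap S(J)),\qquad \alpha_J=w_J\mu_J+v_J\mu(Q_J),
 \qquad J\in\cR .
\]
The energy and the energy ratio of the block are
\[
 \cE(\cR)=\sum_{J\in\cR}\alpha_J\mu_J,\qquad
 E(\cR)=\frac{\cE(\cR)}{\mu(\Omega_\cR)},
\]
with $0/0=0$. Put $E_I=E(\cT_I)$ and
\[
 e_k(\mu)=\sup\Big\{\min_{i\le k}E(\cR^i):
       \cR^1,\dots,\cR^k\text{ pairwise disjoint blocks}\Big\}.
\]
The ratio of a block is the limit of the ratios of its finite-depth
truncations. Hence finite blocks suffice in this supremum.

\emph{Conventions.}
Constants in $\lesssim$ and $\approx$, and constants $c,C>0$, depend only
on $A$ and on any fixed exponents or orders of differentiation. For a
bounded Hilbert space operator $B$, $s_k(B)$ is its distance from the
operators of rank less than $k$. Thus its essential norm is
$\|B\|_e=\lim s_k(B)$, and $\|B\|_{\mathcal S_p}^p=\sum s_k(B)^p$.
Unbounded operators are given infinite norms. For nonincreasing
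nonnegative sequences, $x\preceq y$ means that for every $\gamma>0$,
\[
 \max_{k\le l}k^\gamma x_k\le C_\gamma\max_{k\le l}k^\gamma y_k,
 \qquad l=1,2,\dots .
\]
We write $x\sim y$ if $x\preceq y$ and $y\preceq x$.

\subsection{Background and earlier results}

Sun and Liu \cite{SL} recently gave dyadic criteria for
$D^n_{\phi,\varphi}$ on several scales of spaces. They leave aside the
general zero-order problem on spaces defined through a derivative. For a
source weight $(1-|z|^2)^\beta$, their Schatten criterion requires
$\beta+2n>1$. Both restrictions have the same cause. At positive order
the operator depends only on $f'$, which belongs to a Bergman space and
can be localized. At order zero one must understand $I_\mu$.

Carleson \cite{Ca} characterized bounded embeddings of $H^2$. For the
Dirichlet space, Stegenga \cite{St} gave a capacitary criterion, and
Kerman and Sawyer \cite{KS} found a test on single arcs. Arcozzi, Rochberg
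and Sawyer \cite{ARS} obtained the tree condition
\begin{equation}\label{eq:ARS}
 \sum_{J\subset I}\frac{\mu(S(J))^2}{\omega_J}\le C\mu(S(I))
\end{equation}
for regular weights in the Bekoll\'e--Bonami class. Recent work includes
\cite{EKM} on the classical space and \cite{HZ}, where dyadic energies
settle the radial non-Hilbert case $\mathcal D^p_{p-1}$.

The spaces $D(\nu)$ were introduced by Richter \cite{Ri} as models for all
cyclic analytic two-isometries. Aleman \cite{Al} extended the theory to
superharmonic weights, and Shimorin \cite{Sh} proved the complete Pick
property. These weights often fail the Bekoll\'e--Bonami condition: the
space can resemble $H^2$ at some places and scales, and the Dirichlet
space at others. Multipliers and Carleson measures of $D(\nu)$ were
studied by Chartrand \cite{Ch} and by Ch\'acon \cite{Cc}, who gave
criteria in terms of a capacity depending on $\nu$. An explicit answer for
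finitely atomic $\nu$ is in \cite{CFS}. El-Fallah, Elmadani and Kellay
\cite{EEK} estimated the kernel on the diagonal and the capacity of arcs.
Unweighted composition operators are treated in \cite{BGP}. We know of no
earlier single-arc criterion for general $\nu$.

For standard weights with $0<\beta\le1$, Luecking \cite{Lu} characterized
$I_\mu\in\mathcal S_p$ when $p(1-\beta)<2$. Pau and Pel\'aez \cite{PP}
reached $p(1-\beta)<4$.

\subsection{Objectives, methods and contributions}

We solve the embedding problem for every admissible weight. For a weight
\eqref{eq:Riesz}, Theorem~\ref{thm:Carleson} states that $\mu$ is a
Carleson measure if and only if, for all $I\in\cT$,
\begin{equation}\label{eq:main}
 \mu(S(I))\le B\,\omega_I,\qquad
 \sum_{J\subset I}\frac{\nu(\overline{S^*(J)})}{|J|}
     \left(\frac{\mu(S(J))}{\omega_J}\right)^{2}\le B\,\mu(S(I))
\end{equation}
for some $B<\infty$. The least $B$ is comparable to $\|I_\mu\|^2$ with
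absolute constants. No regularity of $\nu$ is assumed.
Theorem~\ref{thm:singular} passes from the norm to all singular values:
\begin{equation}\label{eq:mainsv}
 \max_{k\le l}k^\gamma s_k(I_\mu)^2\approx\max_{k\le l}k^\gamma e_k(\mu),
 \qquad \gamma>0,\quad l\ge1 .
\end{equation}

For the upper estimates, we replace $f$ by its means over arcs and sum by
parts. This retains the cancellation that \eqref{eq:ARS} discards. It
reflects the fact, familiar for hierarchical Laplacians \cite{BGPW}, that
a Haar multiplier with monotone coefficients is a positive combination of
averages. We then partition the tree from the bottom up, in the tradition
of \cite{BS,EHL}.

For the lower estimates, each block receives a test function with positive
real part. The test functions of different blocks are far from orthogonal.
However, for at least one third of any family of disjoint blocks, their
interaction matrix is nearly triangular, and its determinant can be
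estimated. The two kernels used in Lemma~\ref{lem:Whitney} come from
\cite{SL}.

\subsection{Organization of the paper}

Section~\ref{s:prelim} contains the facts needed about weights and singular
values. Section~\ref{s:energy} compares the analytic and dyadic energies.
Carleson measures and multipliers are characterized in
Section~\ref{s:Carleson}. Section~\ref{s:singular} treats singular values,
and Section~\ref{s:operators} applies the results to $D^n_{\phi,\varphi}$.

\subsection{Scope and relation to earlier results}

\emph{Energy and Carleson measures: Theorems~\ref{thm:energy} and
\ref{thm:Carleson}.}
For a point mass $\mu$ and a harmonic weight, Theorem~\ref{thm:energy} is
the diagonal kernel estimate of \cite{EEK}. Condition \eqref{eq:main}
reduces to Carleson's condition when $\nu$ is the point mass at $0$, and
to \eqref{eq:ARS} when $\nu=m$. In general \eqref{eq:ARS} is too strong.
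In $H^2$, normalized length on $|z|=1-2^{-d}$ has embedding norm one,
whereas its constant in \eqref{eq:ARS} is of order $d$.

\smallskip\noindent
\emph{Singular values: Theorems~\ref{thm:singular} and \ref{thm:Schatten}.}
The weight need not be radial, and the Schatten exponent is unrestricted.
The maxima in \eqref{eq:mainsv} cannot be omitted. Indeed, a point mass and
normalized area on $Q_\T$ have the same numbers $e_k$, but their embeddings
have rank one and infinite rank, respectively.

\smallskip\noindent
\emph{Operators: Theorem~\ref{thm:operators}.}
For standard weights and $n\ge1$, the Schatten criterion is that of
\cite{SL}. The theorem adds order zero, all admissible source weights and
arbitrary target weights.

\smallskip\noindent
\emph{Cases not treated.}
We consider only Hilbert spaces. Condition (W3) forces $\Dw\subset H^2$.
It excludes the Bergman spaces, and also some weights covered by
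\cite{ARS}, such as $|1-z|^{3/2}$. For $p<2$ our Schatten criterion uses
the numbers $e_k$, or a stopping procedure, rather than a single sum over
arcs.

\section{Preliminaries}\label{s:prelim}

\subsection{Weights and local estimates}

\begin{lemma}\label{lem:super}
The weight \eqref{eq:Riesz} is admissible with an absolute constant, with
\[
 t_I=\Big(\sum_{L\supset I}|L|^{-2}\,\nu(\overline{S^*(L)})\Big)^{-1}.
\]
For this choice,
\[
 \omega_I\approx\int_{\overline\D}\frac{|I|\,d\nu(\xi)}{|1-\bar\xi z_I|^2},
 \qquad
 w_I\approx\frac{\nu(\overline{S^*(I)})}{|I|\,\omega_I^2}.
\]
\end{lemma}

\begin{proof}
Let $a\in Q_J$, where $\overline{Q_J}$ meets $\overline{Q_I}$. Then
$|\sigma_a'|\gtrsim1/|I|$ on $S(I)$. Since $\omega\circ\sigma_a$ is
superharmonic,
\[
 \omega(a)\ge\int_\D\omega\circ\sigma_a\,dA
 =\int_\D\omega|\sigma_a'|^2\,dA\gtrsim|I|^{-2}\omega(S(I)).
\]
This gives (W1). Averaging over $a\in Q_I$ gives (W2).

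The mean over $z\in Q_I$ of either kernel in \eqref{eq:Riesz} is comparable
to $|I|/|1-\bar\xi z_I|^2$. For the first kernel, use
$\log(1/x)\approx1-x$ when the hyperbolic distance from $\xi$ to $Q_I$ is
at least one, and local integrability of the logarithm otherwise. The
smallest $L\supset I$ with $\xi\in\overline{S^*(L)}$ has
$|L|\approx|1-\bar\xi z_I|$. Summing a geometric series and integrating in
$\xi$, we obtain $1/t_I\approx\omega_I/|I|$. This is (W3). Finally, for
$I\ne\T$,
\[
 t_{\widehat I}-t_I=t_It_{\widehat I}\,|I|^{-2}\nu(\overline{S^*(I)}),
\]
and $t_{\widehat I}\approx t_I$ by (W1). At the root, $w_\T=t_\T=1$.
\end{proof}

For every admissible weight, (W1) shows that $\omega_I$ and $t_I$ change by
a bounded factor when we pass to the parent or to an adjacent arc of the
same length. Also $\omega_\T\approx t_\T\approx1$. Hence (W3) gives
$\omega(z)\gtrsim1-|z|$, so $\Dw\subset H^2$.

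Fix $r_0<r_1<1$ such that each $\Delta(z_I,r_0)$ contains the Euclidean
$|I|/4$-neighborhood of $Q_I$. Put $q=r_0/r_1$ and
\[
 x_I=x_I(f)=\omega_I^{1/2}|I|\sup_{\Delta(z_I,r_1)}|f'| .
\]

\begin{lemma}\label{lem:local}
We have $\sum_Ix_I^2\lesssim\|f\|_\omega^2$. If $f'$ has a zero of order at
least $k\ge0$ at $z_I$, then for each fixed $j\ge1$,
\begin{equation}\label{eq:Schwarz}
 \sup_{Q_I}|f-f(z_I)|+|I|^j\sup_{Q_I}|f^{(j)}|\lesssim q^k\omega_I^{-1/2}x_I .
\end{equation}
Moreover,
\begin{equation}\label{eq:growth}
 \int_\D\frac{\omega\,dA}{\rho_I^4}
 \approx\sum_J\frac{\omega_J|J|^2}{\rho_{IJ}^4}
 \lesssim\frac{\omega_I}{|I|^2}.
\end{equation}
\end{lemma}

\begin{proof}
The submean inequality and (W1) bound $x_I^2$ by a multiple of the integral
of $|f'|^2\omega$ over a slightly larger disk, and these disks have bounded
overlap. The Schwarz lemma gives $|I||f'|\le q^k\omega_I^{-1/2}x_I$ on
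$\Delta(z_I,r_0)$. Integration along segments and Cauchy's estimate then
give \eqref{eq:Schwarz}.

If $L\supset I$ is the smallest arc with $z\in S^*(L)$, then
$\rho_I(z)\gtrsim|L|$. By (W1) and (W2), the integral in \eqref{eq:growth}
is therefore at most $C\sum_{L\supset I}\omega_L|L|^{-2}$. Now use
$\omega_L\lesssim\omega_I|L|/|I|$, which follows from (W3).
\end{proof}

\subsection{Dyadic embedding and singular values}

We use the dyadic Carleson embedding theorem; see \cite{NTV}. Let
$\langle g\rangle_J$ be the $\mu$-mean of $|g|$ over $S(J)$. If $c_J\ge0$
and $\sum_{J\subset I}c_J\le\lambda\mu(S(I))$ for every $I$, then
\begin{equation}\label{eq:CET}
 \sum_Jc_J\langle g\rangle_J^2\le4\lambda\|g\|_{L^2(\mu)}^2 .
\end{equation}

We also use the following classical inequalities \cite{Bh}. If $\lambda_k$
are the eigenvalues of a square matrix $Z$ in order of decreasing modulus,
the inequalities of Weyl and Horn state that
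\[
 \prod_{k\le l}|\lambda_k|\le\prod_{k\le l}s_k(Z),\qquad
 \prod_{k\le l}s_k(BV)\le\prod_{k\le l}s_k(B)s_k(V).
\]
For $\kappa>0$, put $\Phi(Z)=\sum_k\log(1+s_k(Z)/\kappa)$. Rotfel'd's
inequality states that $\Phi$ is subadditive. Since $\log(1+e^x)$ is convex
and increasing, Horn's inequality gives
\begin{equation}\label{eq:Horn}
 \Phi(BV)\le\sum_k\log\big(1+s_k(B)s_k(V)/\kappa\big).
\end{equation}
Finally, $s_{2k-1}(B+B')\le s_k(B)+s_k(B')$.

\begin{lemma}\label{lem:sequences}
Let $x,y$ be nonincreasing sequences of nonnegative real numbers.

\textup{(a)} If $\#\{k:x_k>C\lambda\}\le C\sum_k\log^+(Cy_k/\lambda)$ for all
$\lambda>0$, then $x\preceq y$.

\textup{(b)} If $x\preceq y$, then $x_1\lesssim y_1$,
$\lim x_k\lesssim\lim y_k$, and $\sum x_k^p\lesssim\sum y_k^p$ for each $p>0$.
\end{lemma}

\begin{proof}
For (a), we may assume $y_1>0$. Put $B=\max_{k\le l}(k/l)^\gamma y_k$,
$K=1+2C\gamma$ and $\lambda=CK^\gamma B$. Then
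\[
 C\sum_k\log^+\frac{Cy_k}\lambda\le C\gamma\sum_k\log^+\frac l{Kk}
 \le\frac{C\gamma l}K<l .
\]
Hence $x_l\le C\lambda$, as required.

For (b), grouping the indices $k\le l$ dyadically gives
\[
 x_l\lesssim\sup_{j\ge0}2^{-j\gamma}y_{\lceil l/2^j\rceil}.
\]
The first two assertions follow at once. For the third, take $\gamma=2/p$,
bound the supremum of the $p$th powers by their sum, and sum over $l$.
\end{proof}

The relation $\preceq$ is transitive. For fixed $y$, the property
$x\preceq y$ is preserved by adding two such sequences and by repeating
every term twice. It is therefore preserved by merging two sequences, and
by passing from $s(B)^2$ and $s(B')^2$ to $s(B+B')^2$.

\section{A dyadic formula for the energy}\label{s:energy}

\subsection{Means over arcs}

For $f\in\Dw$, put $f_I=|I|^{-1}\int_If\,dm$ and
\[
 y_I=\omega_I^{1/2}\Big(\sup_{Q_I}|f-f_I|+|f_{I_+}-f_I|\Big).
\]

\begin{lemma}\label{lem:means}
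We have $\sum_Iy_I^2\lesssim\|f\|_\omega^2$.
\end{lemma}

\begin{proof}
Since $z_{I_+}\in\overline{Q_I}$, Lemma~\ref{lem:local} reduces the
assertion to an estimate of $\sum\omega_I|f_I-f(z_I)|^2$. The term $I=\T$
vanishes. Let $I\ne\T$ have endpoints $\xi_1,\xi_2$, in positive order,
and put $h(r)=|I|^{-1}\int_If(r\zeta)\,dm(\zeta)$. Analyticity gives
\[
 h'(r)=\frac{f(r\xi_2)-f(r\xi_1)}{2\pi i\,r|I|}.
\]
Let $\sum'$ denote summation over the arcs $J\subset I$ which share an
endpoint with $I$. For $r\ge1-|I|$, join $r\xi_1$ to $r\xi_2$ along two
radii and the circle $|z|=1-|I|$. By \eqref{eq:Schwarz},
\[
 |h'(r)|\lesssim\frac1{|I|}\sideset{}{'}\sum_{|J|\ge1-r}\omega_J^{-1/2}x_J .
\]
Also $|h(1-|I|)-f(z_I)|\lesssim\omega_I^{-1/2}x_I$, and $h(r)\to f_I$ as
$r\to1$. Integrating and using (W3), we find
\[
 \omega_I^{1/2}|f_I-f(z_I)|
 \lesssim\sideset{}{'}\sum_J\frac{|J|}{|I|}
          \Big(\frac{\omega_I}{\omega_J}\Big)^{1/2}x_J
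 \lesssim\sideset{}{'}\sum_J\Big(\frac{|J|}{|I|}\Big)^{1/2}x_J .
\]
There are at most two arcs $J$ of each length in this sum. The matrix on
the right thus has bounded row and column sums, so it is bounded on
$\ell^2(\cT)$.
\end{proof}

\begin{lemma}\label{lem:parts}
Let $\cR$ be a finite block with top $I$. Put $\Omega=\Omega_\cR$ and
\[
 \|f\|_\cR^2=\omega_I|f(z_I)|^2+\sum_{J\in\cR}y_J^2 .
\]

\textup{(a)} $v_I\mu(\Omega)\le2E(\cR)$. This holds for infinite blocks too.

\textup{(b)} $\big|\int_\Omega f\,d\mu\big|^2\lesssim\cE(\cR)\|f\|_\cR^2$.

\textup{(c)} If $E(\cR_J)\le\lambda$ for every $J\in\cR$, then
$\int_\Omega|f|^2\,d\mu\lesssim\lambda\|f\|_\cR^2$.
\end{lemma}

\begin{proof}
We may replace $\mu$ by its restriction to $\Omega$. All sums below are
over $\cR$. Let $g$ have the constant value $g_J$ on each $Q_J$, and put
$X_L=\int_{S(L)}g\,d\mu$. Since $f_{L_-}-f_L=-(f_{L_+}-f_L)$,
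\begin{equation}\label{eq:pairing}
 \sum_Jf_Jg_J\mu(Q_J)=f_IX_I+\sum_L(f_{L_+}-f_L)(X_{L_+}-X_{L_-}).
\end{equation}
We have $X_{L_+}+X_{L_-}=X_L-g_L\mu(Q_L)$. By the parallelogram law,
\[
 |X_{L_+}-X_{L_-}|^2\le2|X_{L_+}|^2+2|X_{L_-}|^2-|X_L|^2
                       +2\mu(Q_L)|g_L||X_L| .
\]
Multiply by $v_L$, use $2v_L=v_{L_\pm}+w_{L_\pm}$, and sum over $L$. The
terms $v_L|X_L|^2$ cancel except at the top. This leaves
\begin{equation}\label{eq:parts}
 v_I|X_I|^2+\sum_Lv_L|X_{L_+}-X_{L_-}|^2\le W(g),
\end{equation}
where
\[
 W(g)=\sum_Lw_L|X_L|^2+2\sum_Lv_L\mu(Q_L)|g_L||X_L| .
\]
Because $v_L\approx1/\omega_L$, Cauchy--Schwarz in \eqref{eq:pairing} gives
\begin{equation}\label{eq:dual}
 \Big|\sum_Jf_Jg_J\mu(Q_J)\Big|^2\lesssim W(g)\|f\|_\cR^2 .
\end{equation}

For $g=1$ we have $W(g)\le2\cE(\cR)$. Thus \eqref{eq:parts} proves (a), and
truncation extends it to infinite blocks. Part (b) follows from
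\eqref{eq:dual} and
\[
 \Big(\sum_J\mu(Q_J)\sup_{Q_J}|f-f_J|\Big)^2
 \le\sum_J\frac{\mu(Q_J)^2}{\omega_J}\sum_Jy_J^2
 \lesssim\cE(\cR)\|f\|_\cR^2 .
\]

In (c), part (a) gives $v_L\mu_L\le2\lambda$ for all $L\in\cR$. Note that
$|X_L|\le\mu_L\langle g\rangle_L$. Apply \eqref{eq:CET} with
$c_L=w_L\mu_L^2$, and then with $c_L=\mu(Q_L)$, to obtain
\[
 W(g)\le4\lambda\|g\|_{L^2(\mu)}^2
   +4\lambda\sum_L\mu(Q_L)|g_L|\langle g\rangle_L
 \le12\lambda\|g\|_{L^2(\mu)}^2 .
\]
The choice $g_J=\overline{f_J}$ in \eqref{eq:dual} now gives
$\sum\mu(Q_J)|f_J|^2\lesssim\lambda\|f\|_\cR^2$. Finally,
$\int_{Q_J}|f-f_J|^2d\mu\lesssim v_J\mu(Q_J)y_J^2\le2\lambda y_J^2$.
\end{proof}

\subsection{Test functions with positive real part}

\begin{lemma}\label{lem:test}
Let $\cR$ be a finite block with top $I$. There is a bounded analytic
function $F$ with $\re F\ge0$ such that
\[
 \|F\|_\omega\lesssim1,\qquad
 \int_{\Omega_\cR}\re F\,d\mu\gtrsim\cE(\cR)^{1/2},
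\]
and
\begin{equation}\label{eq:outside}
 \re F(z)\lesssim\frac{|I|(1-|z|)}{\omega_I^{1/2}\rho_I(z)^2},
 \qquad z\in\D\setminus S^*(I).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\cE=\cE(\cR)>0$. Let $2J$ be the concentric double of
$J$, or $\T$ if $|J|\ge1/2$. Choose smooth functions $\chi_J$ on $\T$ with
$\one_J\le\chi_J\le\one_{2J}$ and $|\chi_J^{(i)}|\lesssim|J|^{-i}$ for
$i\le3$. Put
\[
 F_J(z)=\int_\T\frac{\zeta+z}{\zeta-z}\,\chi_J(\zeta)\,dm(\zeta),\qquad
 G=\sum_{J\in\cR}\alpha_JF_J,\qquad F=\cE^{-1/2}G .
\]
Since $\re F_J\gtrsim\one_{S(J)}$, the lower bound for the integral holds.
We also have
\begin{equation}\label{eq:FJ}
 |F_J'(z)|\lesssim|J|\,\rho_J(z)^{-2}.
\end{equation}
Far from $2J$, this follows by differentiating the integral. Near $2J$, use
$|\widehat\chi_J(k)|\lesssim|J|\min\{1,(k|J|)^{-3}\}$ for $k\ge1$, which
gives $\|F_J'\|_\infty\lesssim1/|J|$.

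For $J\in\cR$, telescoping gives
\begin{equation}\label{eq:telescope}
 \sum_{L\in\cR_J}\alpha_L|L|
 =\sum_{P\in\cR_J}\mu(Q_P)
   \Big(t_P+\sum_{P\subset L\subset J}(t_{\widehat L}-t_L)\Big)
 =t_{\widehat J}\,\mu_J .
\end{equation}
The boundary function $\re F$ is supported in $2I$. By
\eqref{eq:telescope} and Lemma~\ref{lem:parts}(a), its integral is at most
$2t_{\widehat I}\mu_I\cE^{-1/2}\lesssim|I|\omega_I^{-1/2}$. For
$z\notin S^*(I)$, the distance from $z$ to $2I$ is at least $c\rho_I(z)$.
The Poisson formula now gives \eqref{eq:outside}.

It remains to prove $\|G\|_\omega^2\lesssim\cE$. Put
\[
 \cG_k=\{J\in\cT:2^{-k-1}<t_J\le2^{-k}\},\qquad
 V_k=\bigcup_{J\in\cG_k}Q_J .
\]
These sets are empty for $k<-C$. With sums over $J\in\cR\cap\cG_k$, define
\[
 G_k=\sum\alpha_JF_J,\qquad u_k=\sum\alpha_J\one_J,\qquad
 \gamma_k^2=\sum\alpha_J\mu_J .
\]
Then $\sum_k\gamma_k^2=\cE$. Expanding the square and using
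\eqref{eq:telescope}, we get
\[
 \|u_k\|_{L^2(m)}^2\le2\sum_{J\in\cR\cap\cG_k}\alpha_Jt_{\widehat J}\mu_J
 \lesssim2^{-k}\gamma_k^2 .
\]
Let $M$ be the Hardy--Littlewood maximal operator on $\T$. For $h\ge0$ we
have $\int\chi_Jh\,dm\lesssim\int_JMh\,dm$. By duality,
\begin{equation}\label{eq:H2}
 \|G_k\|_{H^2}\lesssim\|\re G_k\|_{L^2(m)}\lesssim\|u_k\|_{L^2(m)}
 \lesssim2^{-k/2}\gamma_k .
\end{equation}
In particular $|G(0)|^2\lesssim\cE$. We claim that, for some
$\varepsilon=\varepsilon(A)>0$,
\begin{equation}\label{eq:almost}
 \int_{V_j}|G_k'|^2\omega\,dA\lesssim2^{-\varepsilon|j-k|}\gamma_k^2 .
\end{equation}
The triangle inequality on each $V_j$, followed by Young's convolution
inequality, will then finish the proof.

We may assume $\cG_k\ne\emptyset$. Fix an integer $K=K(A)\ge1$ such that
$t_{L'}\le2^{K-1}t_L$ for adjacent arcs $L,L'$ of equal length. For
$J\in\cG_j$ we have $\omega(Q_J)\approx2^j|J|^3$. The Littlewood--Paley
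identity and the submean inequality give
\[
 \int_{V_j}|G_k'|^2\omega\,dA\lesssim2^j\sum_J|J|^3\sup_{Q_J}|G_k'|^2
 \lesssim2^j\|G_k\|_{H^2}^2 .
\]
By \eqref{eq:H2}, this proves \eqref{eq:almost} when $j\le k+K$.

Let $j>k+K$, and let $L$ run over the maximal arcs with $t_L\le2^{-k-K}$.
Their squares cover $V_j$. None of them is $\T$, so maximality gives
$t_L\approx2^{-k}$, that is, $\omega_L\approx2^k|L|$. By the choice of $K$,
no $J\in\cG_k$ is contained in $L$ or in an adjacent arc of the same length.
Consequently $\rho_J(z)\gtrsim|L|+|\xi-\zeta|$ for $z\in S(L)$, $\xi\in L$
and $\zeta\in J$. By \eqref{eq:FJ},
\[
 |G_k'(z)|\lesssim\int_\T\frac{u_k(\zeta)\,dm(\zeta)}{(|L|+|\xi-\zeta|)^2}
 \lesssim\frac{Mu_k(\xi)}{|L|},\qquad z\in S(L),\ \xi\in L .
\]
The numbers $t_J$ drop by at most a fixed factor in one generation. Hence
the arcs of $\cG_j$ inside $L$ lie at least $c(j-k)-C$ generations below
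$L$. By (W2), removing the first $i$ generations from $S(L)$ leaves
$\omega$-mass at most $(1-1/A)^i\omega(S(L))$. Therefore
$\omega(V_j\cap S(L))\lesssim2^{-\varepsilon(j-k)}2^k|L|^3$, and
\[
 \int_{V_j}|G_k'|^2\omega\,dA
 \lesssim2^{-\varepsilon(j-k)}2^k\sum_L\int_L(Mu_k)^2\,dm
 \lesssim2^{-\varepsilon(j-k)}\gamma_k^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:energy}
If $\mu$ has compact support in $\D$, then
\[
 \iint K_\omega(z,\xi)\,d\mu(z)\,d\mu(\xi)\approx
 \sum_{J\in\cT}\big(w_J\mu(S(J))+v_J\mu(Q_J)\big)\mu(S(J)).
\]
In particular, $K_\omega(z,z)\approx v_J+\sum_{L\supset J}w_L$ for $z\in Q_J$.
\end{theorem}

\begin{proof}
The left side is the squared norm of the functional
$f\mapsto\int f\,d\mu$. Apply Lemmas~\ref{lem:means}, \ref{lem:parts}(b)
and \ref{lem:test} to a finite block $\cR$ with top $\T$ such that
$\Omega_\cR$ contains the support of $\mu$.
\end{proof}

\section{Carleson measures and multipliers}\label{s:Carleson}

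\begin{lemma}\label{lem:hereditary}
For every block $\cR$ and every $\lambda>0$,
\[
 \sum_{J\in\cR,\ E_J\le\lambda}\alpha_J\mu_J\le6\lambda\,\mu(\Omega_\cR).
\]
In particular, $E(\cR)\le6\sup_{J\in\cR}E_J$.
\end{lemma}

\begin{proof}
Put $c_J=w_J\mu(S(J))^2$ if $E_J\le\lambda$, and $c_J=0$ otherwise.
Grouping the terms under the maximal arcs $J\subset I$ with
$E_J\le\lambda$ gives $\sum_{J\subset I}c_J\le\lambda\mu(S(I))$. By
\eqref{eq:CET} with $g=\one_{\Omega_\cR}$, the terms $w_J\mu_J^2$
contribute at most $4\lambda\mu(\Omega_\cR)$. By Lemma~\ref{lem:parts}(a),
$v_J\mu_J\le2E_J$. The terms $v_J\mu(Q_J)\mu_J$ therefore contribute at
most $2\lambda\mu(\Omega_\cR)$.
\end{proof}

\begin{theorem}\label{thm:Carleson}
Let $\omega$ be admissible and let $\mu$ be a finite positive measure on
$\D$. Each of the following statements implies the others.
\begin{enumerate}
\item $I_\mu:\Dw\to L^2(\mu)$ is bounded.
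\item There is $B$ such that
 $\big|\int_{S(I)}f\,d\mu\big|^2\le B\mu(S(I))\|f\|_\omega^2$ for all
 $I\in\cT$ and all bounded $f\in\Dw$.
\item $\sup_IE_I<\infty$.
\item There is $B$ such that, for all $I\in\cT$,
\[
 \mu(S(I))\le B\,\omega_I,\qquad
 \sum_{J\subset I}w_J\,\mu(S(J))^2\le B\,\mu(S(I)).
\]
\end{enumerate}
The numbers $\|I_\mu\|^2$, $\sup_IE_I$, $e_1(\mu)$ and the least constants
in \textup{(2)} and \textup{(4)} are comparable. For the superharmonic
weights \eqref{eq:Riesz}, statement \textup{(4)} may be replaced by
\eqref{eq:main}, and all comparison constants are absolute.
\end{theorem}

\begin{proof}
Cauchy--Schwarz shows that (1) implies (2). Assume (2), and apply it to
the function given by Lemma~\ref{lem:test} for a finite truncation $\cR$ of
$\cT_I$. Since $\re F\ge0$, we obtain $\cE(\cR)\lesssim B\mu(S(I))$. Letting
the depth increase gives $E_I\lesssim B$.

Lemma~\ref{lem:hereditary} gives $\sup E_I\le e_1\le6\sup E_I$. If these
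numbers are finite, apply Lemma~\ref{lem:parts}(c) with $\lambda=e_1$ to
the finite truncations of $\cT$. Lemma~\ref{lem:means} and monotone
convergence yield $\|I_\mu\|^2\lesssim e_1$.

By Lemma~\ref{lem:parts}(a), (3) implies (4). Conversely, the first
inequality in (4) gives
$\sum_{J\subset I}v_J\mu(Q_J)\mu(S(J))\lesssim B\mu(S(I))$. Together with
the second, it gives $E_I\lesssim B$. The last assertion follows from
Lemma~\ref{lem:super}.
\end{proof}

\begin{corollary}
A function $\phi\in\Dw$ is a pointwise multiplier of $\Dw$ if and only if it
is bounded and $d\mu=|\phi'|^2\omega\,dA$ satisfies statement \textup{(4)}
of Theorem~\ref{thm:Carleson}. Its squared multiplier norm is comparable to
$\|\phi\|_\infty^2+\sup_IE_I$.
\end{corollary}

\begin{proof}
On a reproducing kernel space containing the constants, the multiplier norm
dominates the supremum norm. For bounded $\phi$, the term $\phi f'$ in
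$(\phi f)'=\phi'f+\phi f'$ has norm at most $\|\phi\|_\infty\|f\|_\omega$
in $L^2(\omega\,dA)$. The other term has norm $\|f\|_{L^2(\mu)}$.
\end{proof}

\section{Singular values and Schatten classes}\label{s:singular}

Put $\cN(\lambda)=\#\{k:e_k(\mu)>\lambda\}$. This is the supremum of the
sizes of families of disjoint blocks with ratios greater than $\lambda$.
The nonincreasing rearrangement of a nonnegative family $d=(d_I)$ is
$d^*_k=\inf\{\lambda>0:\#\{I:d_I>\lambda\}<k\}$.

\subsection{Upper estimates}

\begin{lemma}\label{lem:upper}
\textup{(a)} Let $j\ge1$, and suppose that the numbers
$d_I=v_I|I|^{-2j}\mu(Q_I)$ are bounded. Then $Bf=f^{(j)}$ is bounded from
$\Dw$ to $L^2(\mu)$, and $s(B)^2\preceq d^*$.

\textup{(b)} If $I_\mu$ is bounded, then $s(I_\mu)^2\preceq e(\mu)$.
\end{lemma}

\begin{proof}
(a) Given $\lambda>0$, let $k_I\ge0$ be the least integer with
$q^{2k_I}d_I\le\lambda$. Then $k_I\lesssim\log^+(2d_I/\lambda)$. If $f'$
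vanishes to order $k_I$ at each $z_I$, Lemma~\ref{lem:local} gives
$\|Bf\|^2\lesssim\lambda\|f\|_\omega^2$. These conditions define a subspace
of codimension at most $\sum k_I$. They are void when $\lambda\ge d_1^*$,
so $B$ is bounded. In general,
\[
 \#\{k:s_k(B)^2>C\lambda\}\lesssim\sum_I\log^+(2d_I/\lambda),
\]
and Lemma~\ref{lem:sequences}(a) applies.

(b) Restricting $\mu$ to the first $i$ generations does not increase any
$e_k$. By the max--min principle, the singular values of the restricted
embeddings increase to those of $I_\mu$. We may therefore assume that $\mu$
is carried by $\Omega_{\mathcal A}$, where $\mathcal A$ consists of the
first $i$ generations of $\cT$.

Fix $\lambda>0$. If some $I\in\mathcal A$ has $E(\mathcal A_I)>\lambda$,
choose a minimal such arc and delete $\mathcal A_I$ from $\mathcal A$.
Repeat until no such arc remains. The deleted blocks are disjoint, so their
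number $N_i(\lambda)$ is at most $\cN(\lambda)$. Each consists of its top
and at most two blocks headed by children of the top. By minimality, these
smaller blocks satisfy the hypothesis of Lemma~\ref{lem:parts}(c). The set
left at the end is empty, or is a block with top $\T$ satisfying the same
hypothesis.

Define $k_I$ as in (a), now with $d_I=v_I\mu(Q_I)$. For every deleted top
$I$, require that $f$ vanish at $z_I$, $z_{I_-}$ and $z_{I_+}$, and that
$f'$ vanish to order $k_I$ at $z_I$. By \eqref{eq:Schwarz},
$\int_{Q_I}|f|^2d\mu\lesssim\lambda x_I^2$ for these tops. On all the other
blocks we use Lemma~\ref{lem:parts}(c). The value at the top is zero,
except possibly for $f(z_\T)=f(0)$. Thus
\[
 \int_\D|f|^2d\mu\lesssim\lambda\Big(|f(0)|^2+\sum_J(x_J^2+y_J^2)\Big)
 \lesssim\lambda\|f\|_\omega^2 .
\]
Counting the conditions imposed on $f$, we find
\begin{equation}\label{eq:count}
 \#\{k:s_k(I_\mu)^2>C\lambda\}
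 \le3N_i(\lambda)+C\sum_I\log^+(2d_I/\lambda).
\end{equation}
A single arc is a block with $E(\{I\})\ge d_I$, so $d_k^*\le e_k$. The right
side of \eqref{eq:count} is therefore at most
$C\sum_k\log^+(2e_k/\lambda)$. Apply Lemma~\ref{lem:sequences}(a).
\end{proof}

\subsection{Lower estimates}

The first lemma deals with single arcs. We state it for two derivative
terms, which is the form needed in Section~\ref{s:operators}.

\begin{lemma}\label{lem:Whitney}
Let $n\ge0$, let $\tau$ be a finite positive measure on $\D$, let
$u_0,u_1\in L^2(\tau)$, and let $\varphi:\D\to\D$ be analytic. Suppose that
\[
 \cL f=u_0\,(f^{(n)}\circ\varphi)+u_1\,(f^{(n+1)}\circ\varphi)
\]
is bounded from $\Dw$ to $L^2(\tau)$, and put
\[
 d_I=v_I\int_{\varphi^{-1}(Q_I)}
   \Big(\frac{|u_0|^2}{|I|^{2n}}+\frac{|u_1|^2}{|I|^{2n+2}}\Big)d\tau .
\]
Then, for every $\lambda>0$,
\[
 \#\{I:d_I>\lambda\}\le C\sum_k\log^+\big(Cs_k(\cL)^2/\lambda\big).
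\]
\end{lemma}

\begin{proof}
Take any $N\ge1$ arcs with $d_I>\lambda$. Put $a_I=(1-|I|/2)\zeta_I$ and
\[
 g_{I,i}(z)=v_I^{1/2}\Big(\frac{|I|}{1-\bar a_Iz}\Big)^{4+i},\qquad i=0,1 .
\]
Since $|1-\bar a_Iz|\approx\rho_I(z)$, estimate \eqref{eq:growth} gives
$\|g_{I,i}\|_\omega\lesssim1$. On $Q_I$,
\[
 |g_{I,i}^{(n)}|\approx v_I^{1/2}|I|^{-n},\qquad
 \frac{g_{I,i}^{(n+1)}(z)}{g_{I,i}^{(n)}(z)}
   =\frac{(4+i+n)\bar a_I}{1-\bar a_Iz},\qquad
 \Big|\frac{\bar a_I}{1-\bar a_Iz}\Big|\approx\frac1{|I|}.
\]
Let $\Pi_I$ be multiplication by the indicator of $\varphi^{-1}(Q_I)$.
The linear forms $X+(4+i+n)Y$, $i=0,1$, are independent, so
$\sum_i\|\Pi_I\cL g_{I,i}\|^2\gtrsim d_I$. Choose one of the two functions,
called $g_I$, with $\|\Pi_I\cL g_I\|^2\gtrsim d_I$. The functions
$h_I=\Pi_I\cL g_I/\|\Pi_I\cL g_I\|$ are orthonormal.

Consider the $N\times N$ matrix
\[
 Z_{IJ}=(\lambda/d_I)^{1/2}\langle\cL g_J,h_I\rangle .
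\]
It factors as $U\cL V$, where $U$ is a contraction and $V$ sends the
coordinate vectors to the functions $g_J$. In particular,
$\sum s_k(V)^2\lesssim N$. The diagonal entries of $Z$ are at least
$c\sqrt\lambda$. On $Q_I$ we have
$|I|^j|g_J^{(j)}|\lesssim v_J^{1/2}(|J|/\rho_{IJ})^4$ for $j=n,n+1$. Hence,
with $\theta_I=v_I^{1/2}|I|^2$,
\[
 \theta_I|Z_{IJ}|\theta_J^{-1}
 \lesssim\sqrt\lambda\,\frac{|I|^2|J|^2}{\rho_{IJ}^4}.
\]
The sum of the last fraction over the arcs $J$ of length $\ell$ is at most
$C|I|^2\ell/(|I|+\ell)^3$. These bounds have a bounded sum over dyadic
$\ell$. Thus $Z$ is similar to a matrix with absolute row sums at most
$C\sqrt\lambda$, and its eigenvalues have modulus at most $C\sqrt\lambda$.
Since its trace is at least $cN\sqrt\lambda$, some $l\gtrsim N$ eigenvalues
have modulus at least $c\sqrt\lambda/2$. The inequalities of Weyl and Horn
give
\[
 (c^2\lambda/4)^l\le\prod_{k\le l}s_k(\cL)^2s_k(V)^2
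 \le(CN/l)^l\prod_{k\le l}s_k(\cL)^2 .
\]
Taking logarithms, we obtain $l\le\sum_k\log^+(C's_k(\cL)^2/\lambda)$.
\end{proof}

\begin{lemma}\label{lem:selection}
Every finite family of disjoint blocks has a subfamily $\cR^1,\dots,\cR^N$,
containing at least one third of its members, such that
\[
 \Omega_{\cR^j}\cap S^*(I_k)=\emptyset\qquad\text{for }j<k,
\]
where $I_k$ is the top of $\cR^k$.
\end{lemma}

\begin{proof}
Order the given blocks by nonincreasing length of their tops. Fix one of
them, with top $I$, and let $J$ be $I$ or an adjacent arc of the same
length. Suppose that $\Omega_\cR$ meets $S(J)$ for an earlier block $\cR$.
Then $\cR$ contains a subarc of $J$, and its top has length at least $|J|$.
Hence $J\in\cR$. Since the blocks are disjoint, at most two earlier blocks
meet $S^*(I)$. Color the blocks successively with three colors, giving each
a color different from those of these earlier blocks. The largest color
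class has the required property.
\end{proof}

\begin{lemma}\label{lem:lower}
If $I_\mu$ is bounded, then for every $\lambda>0$,
\[
 \cN(\lambda)\le C\sum_k\log^+\big(Cs_k(I_\mu)^2/\lambda\big).
\]
\end{lemma}

\begin{proof}
Take a finite family of disjoint finite blocks with ratios greater than
$\lambda$. Let $\varepsilon=\varepsilon(A)>0$ be a constant to be fixed
below. Apply Lemma~\ref{lem:Whitney} to $\cL=I_\mu$. It shows that the
number of blocks containing an arc with $v_J\mu(Q_J)>\varepsilon\lambda$
satisfies the required bound. Discard these blocks, and select
$\cR^1,\dots,\cR^N$ from the rest by Lemma~\ref{lem:selection}. It suffices
to estimate $N$.

Let $F_k$ be the function given by Lemma~\ref{lem:test} for $\cR^k$. Put
$\Omega_j=\Omega_{\cR^j}$ and
\[
 Y_{jk}=\mu(\Omega_j)^{-1/2}\int_{\Omega_j}F_k\,d\mu .
\]
Then $Y=UI_\mu V$, where $U$ is a contraction and $V:\mathbb C^N\to\Dw$
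satisfies $\sum s_k(V)^2\lesssim N$. Let $\overline Y$ be the entrywise
conjugate, and write
\[
 \tfrac12(Y+\overline Y)=Z_1+Z_2 ,
\]
where $Z_1$ contains the entries with $j\ge k$ and $Z_2$ those with $j<k$.
The matrix $Z_1$ is triangular, with diagonal entries at least
$c_0\sqrt\lambda$. Here $c_0$ does not depend on $\varepsilon$. If $j<k$,
estimate \eqref{eq:outside} for $F_k$ holds throughout $\Omega_j$. Using
$\mu(Q_J)\lesssim\varepsilon\lambda\omega_J$ on the selected blocks, and
then \eqref{eq:growth}, we get
\[
 \sum_{j<k}|\re Y_{jk}|^2\le\sum_{j<k}\int_{\Omega_j}(\re F_k)^2d\mu
 \lesssim\varepsilon\lambda\,\frac{|I_k|^2}{\omega_{I_k}}
    \sum_J\frac{\omega_J|J|^2}{\rho_{I_kJ}^4}
 \lesssim\varepsilon\lambda .
\]
Thus $\sum s_k(Z_2)^2\lesssim\varepsilon\lambda N$.

Use the functional $\Phi$ from Section~\ref{s:prelim} with
$\kappa=e^{-2}c_0\sqrt\lambda$. On the one hand,
\[
 \Phi(Z_1)\ge\log(\kappa^{-N}\det Z_1)\ge2N .
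\]
On the other hand,
$\Phi(Z_2)\le\kappa^{-1}\sum s_k(Z_2)\lesssim\sqrt\varepsilon N$. Fix
$\varepsilon$ so that $\Phi(Z_2)\le N$. Since $Y$ and $\overline Y$ have
the same singular values, subadditivity gives $\Phi(Y)\ge N/2$.

Finally, apply \eqref{eq:Horn} and the inequality
$\log(1+ab)\le\log^+a+b$. For every $\delta>0$,
\[
 \frac N2\le\sum_k\log^+\frac{s_k(I_\mu)}{\delta\kappa}
            +\delta\sum_{k\le N}s_k(V).
\]
The last sum is at most $CN$. A small fixed $\delta$ completes the proof.
\end{proof}

\subsection{The two-sided estimate and trace ideals}

\begin{theorem}\label{thm:singular}
Let $\omega$ be admissible and let $\mu$ be a Carleson measure for $\Dw$.
For all $\gamma>0$ and $l\ge1$,
\[
 \max_{k\le l}k^\gamma s_k(I_\mu)^2\approx\max_{k\le l}k^\gamma e_k(\mu).
\]
Moreover,
\[
 \|I_\mu\|_e^2\approx\limsup_{|I|\to0}E_I ,
\]
so $I_\mu$ is compact exactly when this limit is zero. The constants depend
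only on $A$ and $\gamma$. For the weights \eqref{eq:Riesz}, they are
independent of $\nu$.
\end{theorem}

\begin{proof}
The first estimate follows from Lemmas~\ref{lem:upper}(b), \ref{lem:lower}
and \ref{lem:sequences}(a). By Lemma~\ref{lem:sequences}(b),
$\|I_\mu\|_e^2\approx\lim e_k$. Among $k$ disjoint blocks, one has a top of
length at most $2/k$. Lemma~\ref{lem:hereditary} therefore gives
$\lim e_k\le6\limsup E_I$. Conversely, suppose that $E_I>\lambda$ for
arbitrarily short arcs. Truncating the blocks $\cT_I$, we can choose
infinitely many finite blocks with ratios greater than $\lambda$ which
occupy disjoint ranges of generations. Hence $\lim e_k\ge\lambda$.
\end{proof}

\begin{theorem}\label{thm:Schatten}
Let $\omega$ be admissible and let $\mu$ be a finite positive measure on
$\D$. For every $0<p<\infty$,
\[
 \|I_\mu\|_{\mathcal S_p}^p\approx\sum_ke_k(\mu)^{p/2},\qquad
 \sup_kk\,s_k(I_\mu)^p\approx\sup_kk\,e_k(\mu)^{p/2}.
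\]
For $2\le p<\infty$, we also have
\begin{equation}\label{eq:closed}
 \|I_\mu\|_{\mathcal S_p}^p\approx
 \sum_{I\in\cT}\big(w_I\mu(S(I))+v_I\mu(Q_I)\big)E_I^{\,p/2-1},
\end{equation}
where the last factor is omitted when $p=2$.
\end{theorem}

\begin{proof}
The first two estimates follow from Theorems~\ref{thm:Carleson} and
\ref{thm:singular} and Lemma~\ref{lem:sequences}(b). For $p=2$, formula
\eqref{eq:closed} follows from Theorem~\ref{thm:energy}, because
$\|I_\mu\|_{\mathcal S_2}^2=\int K_\omega(z,z)\,d\mu$.

Let $p>2$ and put $b_I=w_I\mu(S(I))+v_I\mu(Q_I)$. If $E_\T=\infty$, both
sides of \eqref{eq:closed} are infinite. Otherwise all $E_I$ are finite,
and we prove
\begin{equation}\label{eq:levels}
 \lambda\cN(\lambda)\le2\sum_{E_I>\lambda/12}b_I,\qquad
 \sum_{\lambda<E_I\le2\lambda}b_I\le96\lambda\,\cN(\lambda/4).
\end{equation}
Integration against $\lambda^{p/2-2}d\lambda$ then gives \eqref{eq:closed}.

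Suppose $E(\cR)>\lambda$. By Lemma~\ref{lem:hereditary}, the arcs $J\in\cR$
with $E_J>\lambda/12$ contribute at least $\lambda\mu(\Omega_\cR)/2$ to
$\cE(\cR)$. Since $\alpha_J\mu_J\le b_J\mu(\Omega_\cR)$, the sum of $b_J$
over these arcs is at least $\lambda/2$. This proves the first inequality
in \eqref{eq:levels}.

For the second, take a finite set of arcs with $\lambda<E_I\le2\lambda$.
Ordered by inclusion, it is a forest with at most $\cN(\lambda)$ leaves.
Cutting it just below each branching vertex splits it into at most
$2\cN(\lambda)$ chains. In each chain, group the arcs according to the
integer $j$ with $4^j\le\mu(S(I))<4^{j+1}$. If $P$ is the largest arc in a
group, the sum of $b_I$ over that group is at most
$4^{-j}\cE(\cT_P)\le8\lambda$.

It remains to count the groups. Suppose that a chain has $g$ groups, and
choose representatives $P_1\supset\dots\supset P_g$. Then
$\mu(S(P_{i+2}))\le\mu(S(P_i))/4$. Consider the block
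$\cR=\cT_{P_i}\setminus\cT_{P_{i+4}}$. For
$J\in\cT_{P_i}\setminus\cT_{P_{i+2}}$ we have $\mu_J\ge\frac34\mu(S(J))$.
Hence
\[
 \cE(\cR)\ge\tfrac9{16}\big(\cE(\cT_{P_i})-\cE(\cT_{P_{i+2}})\big)
 >\tfrac9{32}\lambda\,\mu(S(P_i)),
\]
and $E(\cR)>\lambda/4$. Taking $i=1,5,9,\dots$ gives
$\lfloor(g-1)/4\rfloor$ disjoint blocks. Blocks from different chains are
also disjoint: for an arc in one of them, the smallest arc of the forest
containing it belongs to the corresponding chain. The total number of
groups is thus at most $8\cN(\lambda)+4\cN(\lambda/4)\le12\cN(\lambda/4)$.
This proves \eqref{eq:levels}.
\end{proof}

One need not search through all families of blocks when $p<2$. Let
$N_i(\lambda)$ be the number of blocks deleted by the bottom-up procedure
in Lemma~\ref{lem:upper}. Integrating \eqref{eq:count}, and using
$N_i\le\cN$ and Theorem~\ref{thm:Schatten} for the converse, we obtain for
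every $p>0$
\[
 \|I_\mu\|_{\mathcal S_p}^p\approx\sum_I\big(v_I\mu(Q_I)\big)^{p/2}
   +\sup_i\int_0^\infty N_i(\lambda)\,\lambda^{p/2-1}\,d\lambda .
\]

For $g\in\Dw$, the integration operator $T_gf(z)=\int_0^zfg'\,d\xi$ on
$\Dw$ has the same singular values as $I_\mu$ with
$d\mu=|g'|^2\omega\,dA$. The results of this section therefore apply to it
as well.

\section{Weighted composition--differentiation operators}\label{s:operators}

Let $\eta$ be any weight and let $n\ge0$. If $D^n_{\phi,\varphi}$ maps $\Dw$
into $\mathcal D_\eta$, the images of $z^n$ and $z^{n+1}$ show that
$\phi,\phi\varphi\in\mathcal D_\eta$. We assume this necessary condition.
The measures
\[
 \mu^0(X)=\int_{\varphi^{-1}(X)}|\phi'|^2\eta\,dA,\qquad
 \mu^1(X)=\int_{\varphi^{-1}(X)}|\phi\varphi'|^2\eta\,dA
\]
are then finite. Put
\[
 d_I=v_I\Big(\frac{\mu^0(Q_I)}{|I|^{2n}}+\frac{\mu^1(Q_I)}{|I|^{2n+2}}\Big).
\]
Let $P$ be the arc with $\varphi(0)\in Q_P$, and set
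\[
 d_\circ=\begin{cases}
  |\phi(0)|^2\big(v_P+\sum_{L\supset P}w_L\big),&n=0,\\
  |\phi(0)|^2\,v_P|P|^{-2n},&n\ge1.
 \end{cases}
\]
Let $(\kappa_k)$ be the nonincreasing rearrangement of the family consisting
of $d_\circ$, all the numbers $d_I$ and, if $n=0$, all the numbers
$e_k(\mu^0)$.

\begin{theorem}\label{thm:operators}
Let $\omega$ be admissible, let $\eta$ be a weight, let $n\ge0$, and suppose
that $\phi,\phi\varphi\in\mathcal D_\eta$. Then
$D^n_{\phi,\varphi}:\Dw\to\mathcal D_\eta$ is bounded if and only if
$\kappa_1<\infty$. In that case $s(D^n_{\phi,\varphi})^2\sim(\kappa_k)$.
In particular, for every $0<p<\infty$,
\[
 \|D^n_{\phi,\varphi}\|^2\approx\kappa_1,\qquad
 \|D^n_{\phi,\varphi}\|_e^2\approx\lim_k\kappa_k,\qquad
 \|D^n_{\phi,\varphi}\|_{\mathcal S_p}^p\approx\sum_k\kappa_k^{p/2}.
\]
The constants are independent of $\eta$, $\phi$ and $\varphi$.
\end{theorem}

\begin{proof}
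Write $D=D^n_{\phi,\varphi}$ and $\ell(f)=\phi(0)f^{(n)}(\varphi(0))$.
Define maps into $L^2(\eta\,dA)$ by
\[
 \cL_0f=\phi'\,(f^{(n)}\circ\varphi),\qquad
 \cL_1f=\phi\varphi'\,(f^{(n+1)}\circ\varphi),\qquad \cL=\cL_0+\cL_1 .
\]
Then
\[
 \|Df\|_\eta^2=|\ell(f)|^2+\|\cL f\|^2,\qquad
 \|\cL_if\|=\|f^{(n+i)}\|_{L^2(\mu^i)} .
\]
We have $\|\ell\|^2\approx d_\circ$. For $n=0$ this follows from
Theorem~\ref{thm:energy}. For $n\ge1$, use \eqref{eq:Schwarz} and the test
function $g_{P,0}$ from Lemma~\ref{lem:Whitney}.

Suppose $\kappa_1<\infty$. By Lemma~\ref{lem:upper}(a), $\cL_1$ is bounded
and $s(\cL_1)^2\preceq d^*$. The same holds for $\cL_0$ when $n\ge1$. When
$n=0$, Theorems~\ref{thm:Carleson} and \ref{thm:singular} show that $\cL_0$
is bounded and $s(\cL_0)^2\preceq e(\mu^0)$. The remarks after
Lemma~\ref{lem:sequences} now give $s(D)^2\preceq(\kappa_k)$.

Conversely, suppose $D$ is bounded. Then $d_\circ\lesssim\|D\|^2$ and
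$s_k(\cL)\le s_k(D)$. Lemmas~\ref{lem:Whitney} and \ref{lem:sequences}(a)
show that the numbers $d_I$ are bounded and $d^*\preceq s(D)^2$. By
Lemma~\ref{lem:upper}(a), $\cL_1$ is bounded and
$s(\cL_1)^2\preceq s(D)^2$. The same is therefore true of
$\cL_0=\cL-\cL_1$. If $n=0$, Theorem~\ref{thm:singular} gives
\[
 e(\mu^0)\preceq s(\cL_0)^2\preceq s(D)^2 .
\]
Merging these sequences yields $(\kappa_k)\preceq s(D)^2$. The three norm
estimates follow from Lemma~\ref{lem:sequences}(b).
\end{proof}

\end{document}
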